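\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Filter}{\mathsf{Filter}}
\newcommand{\key}{\mathsf{key}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Direct Deterministic Algorithm for the MST Problem\\ in Seven Rounds of Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nowicki's theorem that the Minimum Spanning Tree problem (MST) has a deterministic $\bigO(1)$ round algorithm in the Congested Clique, with communication linear in the number $m$ of edges.

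The original proof [STOC'21] sparsifies the input, reduces MST to many instances of the Connected Components problem, and solves those in parallel, using Lenzen's routing and sorting protocols throughout. Our algorithm works on the weighted graph directly. It groups the edges by their positions in the sorted adjacency lists, contracts each group, and applies Kruskal's algorithm in three stages. The analysis uses no earlier result other than the correctness of Kruskal's algorithm.

The algorithm takes seven rounds and sends at most $12m$ messages, with all routing included. It also applies to the \MPC{} model with linear memory per machine.
\end{abstract}

\section{Introduction and related work}

This paper gives a simpler proof that a minimum spanning tree can be found deterministically in a constant number of rounds of the Congested Clique, a result due to Nowicki \cite{Now21}.

The input is a simple undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and edge weights of $\bigO(\log n)$ bits. The \emph{Minimum Spanning Tree problem} (MST) asks for a spanning tree of least total weight. We never assume that $G$ is connected, so in general we compute a \emph{minimum spanning forest}, that is, such a tree for every component.

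\subsection{Congested Clique model}

The model, introduced by Lotker et al.\ \cite{LPPP05}, has one player for each vertex of $V=\{1,\dots,n\}$. At the start, player $v$ knows $n$, its own number, and the weighted edges at $v$. In every synchronous round, each player computes locally and may then send one message of $\bigO(\log n)$ bits to each other player. The problem is solved once some player knows the answer. Each of our messages consists of at most two weighted edges and a constant number of integers from $\{1,\dots,n\}$.

\paragraph{Communication}
Lenzen \cite{Len13} showed how to route and sort $\bigO(n)$ items per player in $\bigO(1)$ rounds. These protocols send many messages even when there are few items, and the communication bound in \cite{Now21} leaves out this overhead. We do not use them, and we count every message.

\paragraph{Parallel computing}
In the Massively Parallel Computation model (\MPC) \cite{KSV10}, the edges are initially spread arbitrarily over a set of machines. We consider $\Theta(1+m/n)$ machines, each of which can store $\bigO(n)$ words, and send and receive $\bigO(n)$ words per round. The global memory is then $\bigO(n+m)$, which is $\bigO(m)$ for a connected graph.

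\subsection{Minimum Spanning Tree problem in Congested Clique}

Lotker et al.\ \cite{LPPP05} gave a deterministic $\bigO(\log\log n)$ round algorithm. With randomization, the bound was lowered to $\bigO(\log\log\log n)$ by Hegeman et al.\ \cite{HPPSS15}, to $\bigO(\log^* n)$ by Ghaffari and Parter \cite{GP16}, and to $\bigO(1)$ by Jurdzi\'nski and Nowicki \cite{JN18}. Pemmaraju and Sardeshmukh \cite{PS16} gave randomized algorithms that also use few messages. On the deterministic side, Korhonen \cite{Kor16} showed how to reduce the number of edges to $\bigO(n^{1+\varepsilon})$ in constant time.

The deterministic $\bigO(1)$ bound was proved by Nowicki \cite{Now21}, and we are not aware of a later simplification. His proof has three parts.
\begin{enumerate}[itemsep=1pt]
\item Vertex splitting, followed by Korhonen's technique, reduces the number of edges to $\bigO(\sqrt{mn})$.
\item A spanning forest algorithm for unweighted graphs grows components as in \cite{JN18}, groups them by size, and runs the first part on $\bigO(\log n)$ component graphs in parallel.
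\item The reduction of \cite{HPPSS15} sorts the edges of the sparsified graph and produces $\bigO(\sqrt{m/n})$ connectivity instances. Their edges are duplicated and redistributed, so that the second part can be simulated on all of them at once.
\end{enumerate}

\section{Our results}

We prove the main theorem of \cite{Now21} in the following explicit form.

\begin{theorem}\label{thm:mst}
A minimum spanning forest of a graph with $m$ edges can be computed deterministically in $7$ rounds of the Congested Clique, using at most $12m$ messages in total.
\end{theorem}

With all weights equal, this gives the Spanning Forest theorem of \cite{Now21}. The \MPC{} result of that paper follows as well.

\begin{corollary}\label{cor:mpc}
A minimum spanning forest can be computed deterministically in $\bigO(1)$ rounds of \MPC{} with $\bigO(n)$ memory per machine and $\bigO(n+m)$ global memory.
\end{corollary}

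The idea is to let player $i$ handle the edges that are $i$th lightest at one endpoint and no earlier at the other. There are at most $n$ of them. Each of their endpoints has $i-1$ lighter edges, and we use those to contract the endpoints to $\bigO(n/i)$ vertices without affecting any edge of the MST that player $i$ holds. Player $i$ can therefore discard all but $\bigO(n/i)$ edges. The players with $2^k\le i<2^{k+1}$ share one contraction, so one of them can collect their $\bigO(n)$ remaining edges and again discard all but $\bigO(n/2^k)$. Summed over $k$, this leaves $\bigO(n)$ edges for a single player.

What makes the proof short is that the contraction respects the weights (Lemma~\ref{lem:contract}). This removes the reduction to connectivity, and with it the global sorting, the $\bigO(\sqrt{mn})$ sparsification, the vertex splitting and the parallel simulation.

\paragraph{Ideas from earlier work}
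Turning large degrees into few components comes from \cite{JN18}. Splitting the edges into dyadic classes whose contributions form a geometric series comes from \cite{Now21}. Both are used there for unweighted graphs. Discarding edges by local spanning forest computations is the filtering method of Lattanzi et al.\ \cite{LMSV11}, which also underlies \cite{Kor16}. Our choice of representatives is a parallel variant of the familiar greedy selection of disjoint balls in order of radius, used for example in the density nets of Chan, Dinitz and Gupta \cite{CDG06}. Forwarding through fixed intermediate players is standard; see Dolev, Lenzen and Peled \cite{DLP12}. Everything we need from these ideas is proved below.

\subsection{Structure of the paper}
Section~\ref{sec:sparsify} contains the contraction and the filtering step, with no reference to communication. Section~\ref{sec:mst} assembles them into the MST algorithm and implements it in both models.

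\section{Deterministic sparsification via ranks}\label{sec:sparsify}

We order the edges by weight and break ties lexicographically by their endpoints. The relation $f<e$ and the word \emph{lighter} refer to this strict order. Kruskal's algorithm \cite{Kru56} scans the edges in increasing order and rejects an edge exactly when its endpoints are already joined by lighter edges. Its output on $G$ is a minimum spanning forest, which we call $T$.

Write $u\sim_e v$ if $u$ and $v$ are joined in $G$ by a possibly empty path of edges lighter than $e$. This is an equivalence relation, and
\begin{equation}\label{eq:kruskal}
e=\{u,v\}\notin T \quad\Longleftrightarrow\quad u\sim_e v \qquad\text{for every } e\in E.
\end{equation}

\paragraph{Ranks and levels}
Let $e_i(v)$ be the $i$th lightest edge at $v$, for $1\le i\le\deg(v)$. The \emph{rank} of an edge $e$ is the smallest $i$ such that $e=e_i(v)$ for an endpoint $v$. The sets $E_i$ of edges of rank $i$ partition $E$. Each vertex contributes at most one edge to $E_i$, so $|E_i|\le n$.

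For $0\le k\le\log_2 n$, let
\[
I_k=\{i\le n : 2^k\le i<2^{k+1}\},\qquad V_k=\{v : \deg(v)\ge 2^k\},\qquad n_k=\lfloor n/2^{k-1}\rfloor .
\]
An edge has \emph{level} $k$ if its rank is in $I_k$. The \emph{threshold} of $v\in V_k$ is the edge $t_k(v)=e_{2^k}(v)$. An edge of level $k$ has position at least $2^k$ at both of its endpoints. Hence
\begin{equation}\label{eq:threshold}
v\in V_k \ \text{ and }\ t_k(v)\le e \qquad\text{whenever $v$ is an endpoint of an edge $e$ of level $k$.}
\end{equation}
Level $0$ is just $E_1$ and needs no sparsification. In the rest of this section we fix a level $k\ge1$.

\subsection{Reducing the number of vertices}

For $v\in V_k$, let $S_k(v)$ be the set of other endpoints of the edges $e_i(v)$ with $2^{k-1}\le i<2^k$. Thus $|S_k(v)|=2^{k-1}$, and $v$ is joined to each member of $S_k(v)$ by an edge lighter than $t_k(v)$. Let $\key_k(v)=(t_k(v),v)$, with keys compared lexicographically. Define the \emph{parent} of $v$ as
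\[
p_k(v)=\text{the vertex of smallest key among all } u\in V_k \text{ with } S_k(u)\cap S_k(v)\neq\emptyset .
\]
The vertex $v$ is itself a candidate, so either $p_k(v)=v$ or $p_k(v)$ has a smaller key than $v$. Following parents from $v$ therefore ends at a fixed point of $p_k$. We call it the \emph{representative} $r_k(v)$.

\begin{lemma}\label{lem:contract}
The map $r_k$ has the following properties.
\begin{enumerate}[(a),itemsep=1pt]
\item It takes at most $n_k$ values.
\item If $v$ is an endpoint of an edge $e$ of level $k$, then $v\sim_e r_k(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two fixed points $u,v$ of $p_k$ have $S_k(u)\cap S_k(v)\ne\emptyset$, then each is a candidate for the parent of the other. So neither key exceeds the other, and $u=v$. The sets $S_k(\cdot)$ of distinct fixed points are thus disjoint subsets of $V$, each of size $2^{k-1}$.

(b) Consider a step from $w$ to $u=p_k(w)$ on the way from $v$ to $r_k(v)$. Keys do not increase along the way, so \eqref{eq:threshold} gives $t_k(u)\le t_k(w)\le t_k(v)\le e$. Take $x\in S_k(w)\cap S_k(u)$. Then $\{w,x\}<t_k(w)\le e$ and $\{u,x\}<t_k(u)\le e$, so $w\sim_e u$. The claim follows by transitivity.
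\end{proof}

\subsection{Reducing the number of edges}

Let $A$ be any set of edges of level $k$. Form a multigraph on the representatives in which each edge $\{u,v\}\in A$ joins $r_k(u)$ to $r_k(v)$ and keeps its place in the order $<$. Run Kruskal's algorithm on this multigraph, rejecting loops, and let $\Filter_k(A)\subseteq A$ be the set of original edges that it accepts.

\begin{lemma}\label{lem:filter}
The set $\Filter_k(A)$ has at most $n_k$ edges and contains $A\cap T$.
\end{lemma}

\begin{proof}
The accepted edges form a forest on at most $n_k$ representatives, by Lemma~\ref{lem:contract}(a).

Suppose that $e=\{u,v\}\in A$ is rejected. Then the multigraph has a possibly empty path from $r_k(u)$ to $r_k(v)$ whose edges are lighter than $e$. Let $f=\{a,b\}\in A$ be an edge of this path. Lemma~\ref{lem:contract}(b) for $f$, together with $f<e$, gives $r_k(a)\sim_e a\sim_e b\sim_e r_k(b)$. Chaining along the path, we get $r_k(u)\sim_e r_k(v)$. Lemma~\ref{lem:contract}(b) for $e$ now gives $u\sim_e v$, so $e\notin T$ by \eqref{eq:kruskal}.
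\end{proof}

\section{The algorithm for the Minimum Spanning Tree problem}\label{sec:mst}

In this section we prove Theorem~\ref{thm:mst} and Corollary~\ref{cor:mpc}. The procedure is Algorithm~\ref{alg:mst}, in which $k$ ranges over $1\le k\le\log_2 n$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{A weighted graph $G$}
\KwOut{The minimum spanning forest $T$}
for all $k$, each $v\in V_k$ finds its parent $p_k(v)$\;
for all $k$, each player $i\in I_k$ computes $F_i=\Filter_k(E_i)$\;
for all $k$, player $2^k$ computes $H_k=\Filter_k\bigl(\bigcup_{i\in I_k}F_i\bigr)$\;
player $1$ runs Kruskal's algorithm on $E_1\cup\bigcup_k H_k$ and outputs the result\;
\caption{MINIMUM SPANNING FOREST}\label{alg:mst}
\end{algorithm}
\medskip

\paragraph{Correctness}
An edge of $T$ either lies in $E_1$ or lies in $E_i$ for some $i\in I_k$ with $k\ge1$. In the second case it belongs to $F_i$ and then to $H_k$, by Lemma~\ref{lem:filter}. So player $1$ holds a subset of $E$ that contains $T$. Removing edges that Kruskal's algorithm rejects does not change its output, and hence player $1$ outputs $T$.

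\paragraph{The number of edges}
By Lemma~\ref{lem:filter}, we have $|F_i|\le n_k$ for $i\in I_k$, and $|H_k|\le n_k$. These bounds depend only on $n$ and $k$, and they satisfy
\begin{equation}\label{eq:sizes}
n_k\le n,\qquad |I_k|\cdot n_k\le 2n,\qquad \sum_{k\ge1}n_k\le 2n .
\end{equation}

\subsection{Congested Clique implementation}

Lines 3 and 4 collect edges at one player. For this we use the following observation.

\begin{fact}\label{fact:gather}
Suppose that senders $j=1,\dots,s$ hold at most $c_j\le n$ edges each, where $\sum_j c_j\le 2n$. Suppose also that the senders, the bounds $c_j$ and a destination are known to all players. Then the edges can be delivered to the destination in two rounds, using at most two messages per edge.
\end{fact}

\begin{proof}
Number $2n$ slots from $0$ to $2n-1$ and give sender $j$ the $c_j$ consecutive slots starting at $c_1+\dots+c_{j-1}$. Each sender places its edges in its own slots, one per slot. It sends the edge in slot $z$ to player $1+(z\bmod n)$, who forwards it to the destination in the next round. Since $c_j\le n$, a sender passes at most one edge to each player. Each player serves two slots, so it forwards at most two edges, in one message.
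\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
We go through the rounds. In each of them a player sends at most one message to any other player.

\paragraph{Round 1 (ranks and keys)}
For each edge $e_i(v)=\{v,x\}$, vertex $v$ sends the number $i$ to $x$. If $v\in V_k$ and $x\in S_k(v)$, it attaches $k$ and $\key_k(v)$. This happens for at most one $k$, because the sets $S_1(v),S_2(v),\dots$ are disjoint. Afterwards every vertex knows the ranks of its edges. The round uses $2m$ messages.

\paragraph{Round 2 (parents)}
For each $k$, vertex $x$ takes the smallest level $k$ key it has received and returns it to everyone who sent it a level $k$ key. A vertex $v\in V_k$ then takes the smallest of the replies from $S_k(v)$. This is the smallest key of any $u\in V_k$ for which $S_k(u)$ meets $S_k(v)$, so it identifies $p_k(v)$. The round uses at most $2m$ messages and completes line 1.

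\paragraph{Round 3 (edges of rank $i$ go to player $i$)}
For every $k\ge0$ and $i\in I_k$, each $v\in V_k$ sends one message to player $i$. It contains $p_k(v)$ if $k\ge1$, and it contains $e_i(v)$ if this edge exists and has rank $i$. Player $i$ now knows $E_i$. If $k\ge1$, it also knows $p_k$ on all of $V_k$, so it can compute $r_k$ locally and execute line 2. A vertex $v$ writes only to players $i<2^{k+1}\le2\deg(v)$, so the round uses at most $4m$ messages.

\paragraph{Rounds 4 and 5 (collecting a level)}
For each $k\ge1$, the players $i\in I_k$ deliver the sets $F_i$ to player $2^k$ by Fact~\ref{fact:gather}, which applies by \eqref{eq:sizes}. All levels can do this simultaneously. In round 4 they have different senders, and in round 5 they have different destinations; an intermediate player infers the destination from the number of the sender. Player $2^k\in I_k$ already knows $r_k$, so it can execute line 3. The sets $F_i$ are disjoint subsets of $E$, so these rounds use at most $2m$ messages.

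\paragraph{Rounds 6 and 7 (collecting the rest)}
The players $2^k$, for $k\ge1$, deliver the sets $H_k$ to player $1$, again by Fact~\ref{fact:gather} and \eqref{eq:sizes}. The sets $H_k$ are disjoint, so this takes at most $2m$ messages. Player $1$ has known $E_1$ since round 3, and it executes line 4.

\medskip
The total is at most $2m+2m+4m+2m+2m=12m$ messages.
\end{proof}

\begin{remark}
Two more rounds and at most $2m$ more messages let every vertex learn its own edges of $T$. Player $1$ roots each tree of $T$ and sends every non-root vertex the edge leading towards the root. That vertex passes the edge on to its other endpoint.
\end{remark}

\subsection{\texorpdfstring{\MPC{}}{MPC} implementation}

It remains to place the $n$ players on $M=\Theta(1+m/n)$ machines. Note that $M=\bigO(n)$.

\begin{proof}[Proof of Corollary~\ref{cor:mpc}]
First, all machines learn all degrees. Split $V$ into $M$ ranges of at most $\lceil n/M\rceil$ vertices. For each vertex in the $j$th range, every machine tells machine $j$ how many of its own edges are incident to that vertex. Machine $j$ adds up the counts and sends the sums to all machines. Each machine sends and receives $\bigO(M\lceil n/M\rceil)=\bigO(n)$ words.

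We simulate the algorithm above, except that the sets $F_i$ and $H_k$ go straight to their destinations. Put $\ell_1=n$. For $k\ge1$ and $i\in I_k$, put
\[
\ell_i=1+\deg(i)+|V_k|+\begin{cases}\min\{n,\,2^k|V_k|\}&\text{if } i=2^k,\\ 0&\text{otherwise.}\end{cases}
\]
Player $i$ stores, sends and receives $\bigO(\ell_i)$ words. Indeed, player $1$ handles $\bigO(n)$ words in all. Any other player $i\in I_k$ needs $\bigO(1+\deg(i))$ words for its work as a vertex, and $\bigO(|V_k|)$ words for $p_k$ and $E_i$, since $|E_i|\le|V_k|$. Player $2^k$ additionally receives at most $\min\{2n,2^k|V_k|\}$ edges.

Each $\ell_i$ is at most $3n$. Moreover,
\[
\sum_k 2^k|V_k|=\sum_{v}\ \sum_{k:\,2^k\le\deg(v)}2^k\le 4m ,
\]
so $\sum_i\ell_i=\bigO(n+m)$. Assign the players one by one, each to a machine whose current sum of the values $\ell_i$ is smallest. No sum exceeds $3n+\frac1M\sum_i\ell_i=\bigO(n)$. With ties broken by number, the assignment depends only on the degrees, so every machine can compute it locally. Finally, each edge is sent to the machines that host its endpoints, and each communication step of the algorithm takes one round of \MPC.
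\end{proof}

\end{document}
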